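# The Spectrum of the Maximum Likelihood Covariance Estimator with Missing Observations: A Marchenko–Pastur Law and Applications in Statistical Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian maximum likelihood estimator of a $p\times p$ covariance matrix from $n$ observations whose entries are retained independently with probability $\pi$, when $p/n\to y\in(0,1)$. The estimator has no closed form and the likelihood is not concave. For a general population spectrum with generic eigenvectors, we determine its limiting spectral distribution. The estimator behaves like an explicit algebraic function of the sample covariance matrix of *complete* data with added Gaussian noise, with parameters given by two scalar equations. For every $\pi$ and all $y$ below a positive constant, this holds for the global maximizer over matrices with spectrum in a prescribed interval, and the EM algorithm finds it from every starting point. For every $y<1$ and all missing rates below a positive constant, it holds for the maximizer in a neighbourhood of the Gram matrix. As applications, we obtain the limit of the likelihood ratio statistic, which violates Wilks' theorem, and compare maximum likelihood with estimation from the Gram matrix.

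## 1. Introduction and motivation

With complete Gaussian data, the sample covariance matrix is both the moment estimator and the maximum likelihood estimator (MLE). The Marchenko–Pastur (M-P) law [18, 20] therefore also describes likelihood inference in high dimensions; see, for instance, [2]. With missing entries the two estimators separate. The Gram matrix of the zero-filled data is no longer sufficient, and the standard method is to maximize the likelihood of the observed entries, usually by the EM algorithm [7, 15].

Random matrix theory has so far treated the moment estimators. Jurczak and Rohde [12] found the limiting spectrum of a pairwise normalized covariance matrix. Li, Pan, Yin and Zhou [14] proved an M-P law, separation of the spectrum and a central limit theorem for the Gram matrix, and used them for testing. Spiked populations are studied in [6], and rates of estimation in [4, 16]. These estimators are explicit functions of the data. The MLE instead solves a nonconvex problem in $p(p+1)/2$ variables. To our knowledge, its limiting spectrum was not known for any $y>0$ and $\pi<1$, even when the population covariance is the identity.

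Our contributions are as follows.

1. We derive the limiting spectral distribution (LSD) of the MLE, jointly with the population covariance matrix. The result is a counterpart, for incomplete data, of the theory of Sur and Candès [21] for logistic regression.
2. We show that all stationary points of the constrained likelihood are asymptotically the same, and that EM approaches them geometrically when $y$ is small.
3. We compute the limit of the likelihood ratio and the estimation error. For small $y$, the MLE improves on the Gram matrix whenever the population spectrum is nondegenerate. At the identity it is strictly worse.

We use the following notation.

- $\|A\|$ is the operator norm and $|A|$ the Euclidean (Frobenius) norm.
- For matrices with $p$ rows, $\langle A,B\rangle=p^{-1}\operatorname{tr}AB^T$, $\|A\|_2=\langle A,A\rangle^{1/2}$ and $\|A\|_1=p^{-1}\operatorname{tr}(AA^T)^{1/2}$.
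- Limits of random quantities are in probability, and $A\simeq B$ means $\|A-B\|_2\to0$.
- Operators on $\mathbb R^{p\times n}$ have entries indexed by positions $e=(i,j)$, and $\tau$ is their trace divided by $np$. A $p\times p$ matrix acts by left multiplication.
- Positive constants $c,C$ do not depend on $n$.

Section 2 states the main results and Section 3 the applications. Proofs are in Section 4, and Section 5 lists the standard facts that they use.

## 2. Main theoretical results

### 2.1. Model description

Let $\mathbf y_1,\dots,\mathbf y_n\in\mathbb R^p$ be the complete observations and put $Y=n^{-1/2}(\mathbf y_1,\dots,\mathbf y_n)$. Entry $(i,j)$ is observed when $d_{ij}=1$. Write $O_j=\{i:d_{ij}=1\}$ and $D_j=\operatorname{diag}(d_{1j},\dots,d_{pj})$, and let $\mathcal D$ be entrywise multiplication by $(d_{ij})$. The Gram matrix is $S_n=(\mathcal DY)(\mathcal DY)^T$.

For $A\succ0$, let $K_j(A)$ be the inverse of the principal submatrix $A_{O_j}$, padded with zeros. Up to an additive constant, the log-likelihood is $-np\,\ell(A)/2$, where

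$$\ell(A)=\frac1{np}\sum_{j=1}^n\Big\{\log\det A_{O_j}+\mathbf y_j^TK_j(A)\mathbf y_j\Big\}.$$

Let $\mathcal K_A$ be the operator that applies $K_j(A)$ to the $j$th column. The gradient of $\ell$ with respect to $\langle\cdot,\cdot\rangle$ is

$$\nabla\ell(A)=\bar K(A)-V(A)V(A)^T,\qquad \bar K(A)=\frac1n\sum_jK_j(A),\quad V(A)=\mathcal K_AY.$$

We often use the identities

$$K_j(A)AK_j(A)=K_j(A),\qquad K_j(A)-K_j(B)=-K_j(A)(A-B)K_j(B).\tag{2.1}$$

A point $A$ of a convex set $\mathcal C$ is *stationary* if $\langle\nabla\ell(A),B-A\rangle\ge0$ for all $B\in\mathcal C$. Every local or global maximizer of the likelihood on $\mathcal C$ is stationary.

### 2.2. Definitions and assumptions

A *standard Gaussian matrix* is a $p\times n$ matrix with independent $N(0,1/n)$ entries.

**Assumption A.** $Y=\Sigma_n^{1/2}X$, where $X$ is standard Gaussian and independent of $\Sigma_n$.

**Assumption B.** The $d_{ij}$ are independent Bernoulli variables with mean $\pi\in(0,1)$, independent of $(\Sigma_n,X)$. We put $q=1-\pi$.

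**Assumption C.** $p/n\to y\in(0,1)$.

**Assumption D.** $\Sigma_n=O\Lambda_nO^T$, where $O$ is Haar distributed on $SO(p)$. The matrix $\Lambda_n$ is deterministic and diagonal, has entries in $[\lambda_-,\lambda_+]\subset(0,\infty)$, and has LSD $H$.

Assumption D includes $\Sigma_n=I$. In general it means that the results hold for all eigenbases outside a set of vanishing Haar measure.

**Remark 2.1.** The likelihood must be constrained. With probability tending to one, no $O_j$ with $j\ne1$ contains $O_1$, and there is a unit vector $v\perp\mathbf y_1$ with support exactly $O_1$. Then $\ell(I-(1-\varepsilon)vv^T)\to-\infty$ as $\varepsilon\downarrow0$.

For a compactly supported probability measure $\mu$ on $(0,\infty)$, define $w_\mu>0$ by

$$\int\frac{w_\mu}{t+w_\mu}\,d\mu(t)=q,\qquad\text{and put } w_0=w_H.$$

Given $w,\gamma>0$, set

$$\theta=\gamma-w,\qquad s=\frac{\gamma^2}{w},\qquad m_\theta(x)=\frac14\Big(\sqrt x+\sqrt{x-4\theta}\Big)^2 .$$

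Thus $m=m_\theta(x)$ solves $(m+\theta)^2=xm$. Let $F_s$ be the M-P law with ratio $y$ whose population spectrum is $H$ shifted by $s$. It is the LSD of $RR^T$, where

$$R=Y+\sqrt s\,G\tag{2.2}$$

and $G$ is an independent standard Gaussian matrix.

Call $(w,\gamma)$ *admissible* if $x>4\theta$ and $m_\theta(x)>w$ on the convex hull of the support of $F_s$. Then $m_\theta>|\theta|$ there. Let $m,m'$ be independent copies of $m_\theta(x)$ with $x\sim F_s$. Independently of them, let $T$ equal $m$, $\sqrt{mm'}$ or $-\sqrt{mm'}$ with probabilities $1-y$, $y/2$ and $y/2$.

**Definition 2.1.** A *stable solution* is an admissible pair such that

$$\mathbb E\,\frac wm=q,\qquad \mathbb E\,\frac\gamma{T+\theta}=q,\qquad \mathbb E\Big(\frac{\gamma}{T+\theta}\Big)^2<q.\tag{2.3}$$

For a stable solution, let $h$ be a smooth positive function, constant outside a compact set, that equals $m_\theta-w$ near the convex hull of the support of $F_s$. No limit below depends on the choice of extension.

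### 2.3. Lemmas on the missingness pattern

The estimator depends on the whole missingness pattern, so the usual asymptotic freeness theorems do not apply to it. Our first lemma replaces independence by weak dependence on each entry.

We first smooth the pattern. Write $d_e=\mathbf 1\{\zeta_e\le\pi\}$ with independent uniform variables $\zeta_e$. Let $\tilde d_e$ be $\frac12+(\pi-\zeta_e)\log n$ truncated to $[0,1]$, and put

$$\xi_e=1-\tilde d_e/\pi\in\mathcal I:=[-q/\pi,1].$$

For large $n$, we have $\mathbb E\xi_e=0$ and $\mathrm P(\tilde d_e\ne d_e)=1/\log n$. Also $\mathbb E\xi_e^2\to\sigma^2:=q/\pi$. Let $\Xi$ be entrywise multiplication by $(\xi_e)$, and put $\Xi_0=1-\mathcal D/\pi$.

Let $\omega$ consist of $O$, $X$ and finitely many further independent standard Gaussian matrices. We write $\eta\prec a_n$ if $\|\eta\|_{L^k}\le n^\varepsilon a_n$ for all $k,\varepsilon>0$ and all large $n$. This relation is preserved by maxima over polynomially many variables satisfying it uniformly.

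A pair $(P,Q)$ of signed permutation matrices acts by $\Sigma_n\mapsto P\Sigma_nP^T$, by $G\mapsto PGQ^T$ on $X$ and the other Gaussian matrices, and by the corresponding unsigned permutation of $\xi$. This action preserves the joint law.

**Definition 2.2.** An operator $J$ depending smoothly on $\Sigma_n$, the Gaussian matrices and $\xi$ is *regular* if it is equivariant under this action and

$$\|J\|\prec1,\qquad\|\partial_\omega J\|\prec1,\qquad\|\partial_\xi J\|\prec n^{-1/2}.$$

The last two norms are suprema of operator norms of derivatives in Euclidean unit directions. We call $J$ *centered* if $\mathbb E\tau(J)=0$.

Regular operators form an algebra.

**Lemma 2.1 (Alternating products).** If $J_1,\dots,J_k$ are regular and centered, then

$$\max_{e,f}\big|(J_1\Xi J_2\cdots\Xi J_k)_{ef}\big|\prec n^{-1/2}.$$

**Lemma 2.2 (Principal submatrices).** Let $A$ be a regular symmetric $p\times p$ matrix with $cI\preceq A\preceq CI$ and LSD $\mu$. Then $\bar K(A)\simeq(A+w_\mu I)^{-1}$ and

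$$\frac1{np}\sum_j\log\det A_{O_j}\to\int\log(t+w_\mu)\,d\mu(t)-q\log w_\mu+\pi\log\pi+q\log q.$$

Sign symmetry was used to produce freeness in [1]. For a matrix that is free from the sampling projection, the first formula in Lemma 2.2 is a form of the sketching equivalence of [13]. Here $A$ may depend on every $O_j$.

**Lemma 2.3 (Existence of stable solutions).**

1. For fixed $\pi$ and small $y$, there is a stable solution $(w,\gamma)=(w_0,w_0)+O(y)$.
2. For fixed $y\in(0,1)$ and small $q$, there is a stable solution with $w,\gamma,s=O(q)$.

### 2.4. Limiting spectral distribution

We consider two settings.

- **Case I.** The probability $\pi$ and the bounds $0<a<\lambda_-$, $b>\lambda_+$ are arbitrary, $\mathcal C=\{A:aI\preceq A\preceq bI\}$, and $y<y_0$.
- **Case II.** The ratio $y\in(0,1)$ is arbitrary, $\mathcal C=\{A=A^T:\|A-S_n\|\le r_0\}$, and $q<q_0$.

**Theorem 2.1 (LSD of the MLE).** Let Assumptions A–D hold. There are positive constants $y_0$, depending on $(\pi,H,\lambda_\pm,a,b)$, and $r_0,q_0$, depending on $(y,H,\lambda_\pm)$, such that the following holds in both cases, with $(w,\gamma)$ as in Lemma 2.3.

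The set of stationary points of $\ell$ on $\mathcal C$ has $\|\cdot\|_2$-diameter tending to zero. For every choice $\hat\Sigma$ of such a point, in particular for the MLE over $\mathcal C$, and every noncommutative polynomial $P$,

$$\frac1p\operatorname{tr}P(\Sigma_n,\hat\Sigma)-\frac1p\operatorname{tr}P\big(\Sigma_n,h(RR^T)\big)\to0,\tag{2.4}$$

where $R$ is given by (2.2). Consequently the LSD of $\hat\Sigma$ is the law of

$$\frac14\Big(\sqrt x+\sqrt{x-4\theta}\Big)^2-w,\qquad x\sim F_s.$$

### 2.5. The EM algorithm and the likelihood equation

The E-step at $A$ computes $M(A)=A-A\nabla\ell(A)A$, the conditional expectation of $YY^T$ under covariance $A$. The M-step minimizes $\log\det B+\operatorname{tr}B^{-1}M(A)$ over $B\in\mathcal C$. In Case I, it truncates the eigenvalues of $M(A)$ to $[a,b]$.

**Theorem 2.2 (Convergence of EM).** In Case I, the EM iterates satisfy

$$\|A^{(k)}-\hat\Sigma\|_2^2\le Ce^{-ck}+o_P(1),$$

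uniformly in $k\ge0$ and $A^{(0)}\in\mathcal C$.

The next result needs no smallness assumption.

**Theorem 2.3 (Asymptotic roots).** Let Assumptions A–D hold, and let $(w,\gamma)$ be any stable solution. On an extension of the probability space there are random matrices $cI\preceq A_*\preceq CI$ such that $\|\nabla\ell(A_*)\|_1\to0$, relation (2.4) holds for $A_*$, and

$$\ell(\Sigma_n)-\ell(A_*)\to\mathcal L:=\int\log(t+w_0)\,dH(t)-\mathbb E\log m+q\log\frac w{w_0}.\tag{2.5}$$

**Remark 2.2.** We do not prove that $A_*$ is a maximizer throughout the region where a stable solution exists, and we do not compute $y_0$ or $q_0$. The results concern the bulk of the spectrum. They do not locate the extreme eigenvalues or exclude an active constraint in $o(p)$ directions. Unequal observation probabilities, which [14] allows for the Gram matrix, are not treated.

## 3. Likelihood inference under missing observations

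### 3.1. Testing for covariance structure

The likelihood ratio statistic for the hypothesis that the covariance equals $\Sigma_n$ is $\mathcal T_n=np\{\ell(\Sigma_n)-\ell(\hat\Sigma)\}$. Classical theory compares it with a $\chi^2$ law with $\nu=p(p+1)/2$ degrees of freedom.

**Theorem 3.1 (Likelihood ratio).** In Cases I and II, $\mathcal T_n/\nu\to2\mathcal L/y$. In Case I with $\Sigma_n=I$,

$$\frac{2\mathcal L}y=1+\Big(\frac1\pi-\frac23\Big)y+O(y^2).$$

Thus, for $\Sigma_n=I$ and every small fixed $y>0$, the classical test rejects the true hypothesis with probability tending to one. At $\pi=1$ the coefficient is $1/3$, in agreement with the complete-data formula of [2]. When half of the entries are missing, it is four times as large.

### 3.2. Comparison with the Gram matrix

Let $\tilde\Sigma$ be the unbiased estimator obtained by dividing the diagonal of $S_n$ by $\pi$ and its other entries by $\pi^2$. Put $\bar\lambda=\int t\,dH(t)$.

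**Theorem 3.2 (Estimation error).** In Case I, $\mathbb E\|\tilde\Sigma-\Sigma_n\|_2^2\to y\bar\lambda^2/\pi^2$, whereas

$$\mathbb E\|\hat\Sigma-\Sigma_n\|_2^2\to\mathcal R=y(\bar\lambda+w_0)^2+O(y^{3/2}).$$

If $H$ is not a point mass, then $\bar\lambda+w_0<\bar\lambda/\pi$, so the MLE has strictly smaller risk for small $y$. If $\Sigma_n=I$, then

$$\mathcal R=\frac y{\pi^2}\Big(1+\frac{2q}\pi y+O(y^{3/2})\Big),$$

so the MLE has strictly larger risk for small $y$.

## 4. Proof of main theorems

### 4.1. Proofs of Lemmas 2.1–2.3

*Proof of Lemma 2.1.* Put $M=J_1\Xi\cdots\Xi J_k$. Since $\Xi$ is bounded, $|\nabla_\omega M_{ef}|\prec1$. If $e\ne f$, change the sign of a row or column containing exactly one of them. This fixes $\xi$ and reverses the sign of $M_{ef}$. Hence $\mathbb E[M_{ef}\mid\xi]=0$, and Lemma 5.1 gives $M_{ef}\prec n^{-1/2}$.

For diagonal entries we use induction on $k$. The part of $\nabla_\xi M_{ee}$ obtained by differentiating the $J_l$ has norm $\prec n^{-1/2}$. Differentiating a factor $\Xi$ in $M=M'\Xi M''$ gives the vector $(M'_{ef}M''_{fe})_f$. By induction, its norm is at most $\max_f|M'_{ef}|\,\|M''\|\prec n^{-1/2}$. Permutation symmetry gives $\mathbb EM_{ee}=\mathbb E\tau(M)$, so by Lemma 5.1

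$$M_{ee}-\mathbb E\tau(M)\prec n^{-1/2}.$$

This settles $k=1$. For $k\ge2$, write $J_kJ_1=\kappa+J'$ with $J'$ centered and $\kappa\prec1$. Then

$$\tau(M)=\tau(J'\Xi J_2\cdots J_{k-1}\Xi)+\kappa\,\tau(\Xi J_2\cdots J_{k-1}\Xi),$$

where for $k=2$ the right side is $\tau(J'\Xi)+\kappa\tau(\Xi)$. The outer factors $\Xi$ are bounded and diagonal, and $\tau(\Xi)\prec n^{-1}$. Both terms are therefore $\prec n^{-1/2}$ by induction. ∎

*Proof of Lemma 2.2.* Put $w=w_\mu$, $\tilde D_j=\operatorname{diag}(\tilde d_{ij})_i$, and

$$B=\frac1n\sum_j\tilde D_j\big(\tilde D_jA\tilde D_j+I-\tilde D_j^2\big)^{-1}\tilde D_j .$$

The inverses are uniformly bounded, so $B\simeq\bar K(A)$. With $A$ held fixed, a variation $z$ of $\xi$ with columns $z_j$ changes $B$ in operator norm at rate at most $Cn^{-1}\sum_j|z_j|\le Cn^{-1/2}|z|$. Hence $B$ is regular.

Since $\mathcal D$ is a projection, every word in $A,B,\mathcal D$ is a linear combination of the identity and of alternating products of $\Xi_0$ and centered polynomials in $A,B$. These products have vanishing normalized trace, by Lemma 2.1 and $\tau((\Xi-\Xi_0)^2)\to0$. Normalized traces of polynomials in $A,B$ concentrate by the case $k=1$ of that lemma. Thus, along a further subsequence of any subsequence, $(A,B,\mathcal D)$ converges in moments to bounded elements $(\mathsf a,\mathsf b,\mathsf d)$ of a tracial von Neumann algebra. The projection $\mathsf d$ has trace $\pi$ and is free from $\{\mathsf a,\mathsf b\}$.

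The limit of $\mathcal K_A$ is $\mathsf k=\mathsf d(\mathsf{dad}+1-\mathsf d)^{-1}\mathsf d$. Put

$$\mathsf g=(\mathsf a+w)^{-1},\qquad\chi=1-\mathsf d/\pi,\qquad\eta=1-w\mathsf g/q,\qquad\mathsf r=(\mathsf a+w)\mathsf k.$$

Both $\chi$ and $\eta$ have trace zero. We have $\mathsf r=1-\chi+\chi\eta\mathsf r$, as one checks by multiplying on the left by $\mathsf d$ and by $1-\mathsf d$, using $\mathsf{dak}=\mathsf d$ and $\mathsf{dk}=\mathsf k$.

By freeness, $\|(\chi\eta)^l\|_{L^2}^2=(\sigma^2\tau(\eta^2))^l$. Moreover $\sigma^2\tau(\eta^2)<1$, because $\tau((w\mathsf g)^2)<\tau(w\mathsf g)=q$. Hence

$$\mathsf k=\mathsf g\sum_{l\ge0}(\chi\eta)^l(1-\chi)\quad\text{in }L^2.$$

Freeness now gives $\tau(\mathsf{ck})=\tau(\mathsf{cg})$ for every $\mathsf c$ in the von Neumann algebra generated by $\mathsf a,\mathsf b$. Taking $\mathsf c=\mathsf b-\mathsf g$ yields

$$\big\langle B-(A+w)^{-1},\ \bar K(A)-(A+w)^{-1}\big\rangle\to0,$$

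which proves the first assertion.

Apply this assertion to $A_u=(1-u)I+uA$ for $0\le u\le1$. The derivative in $u$ of the left side of the determinant formula is $\langle\bar K(A_u),A-I\rangle$. It converges boundedly to the derivative of the right side, because the right side is stationary in $w$ at $w_\mu$. Both sides vanish at $u=0$. ∎

*Proof of Lemma 2.3.* The Stieltjes transform of $F_s$, on a fixed contour around its support, is analytic in $(y,s)$, including at $y=0$. This follows from the M-P equation and the implicit function theorem. By Cauchy's formula, the expectations in (2.3) are smooth in the parameters near the points used below.

At $y=0$ we have $T=m=m_\theta(t+s)=t+w+O(\theta^2)$ with $t\sim H$. With $\varphi(w)=\int w(t+w)^{-1}dH$, the equations read $\varphi(w)+O(\theta^2)=q$ and $\varphi(\gamma)+O(\theta^2)=q$. Their Jacobian at $(w_0,w_0)$ is $\varphi'(w_0)I$, which is invertible. Admissibility and the inequality in (2.3) hold strictly there. The implicit function theorem gives the first assertion.

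For the second, put $(w,\gamma)=q(w',\gamma')$ and divide the equations by $q$. At $q=0$ they become $w'\kappa=1$ and $\gamma'(1-y)\kappa=1$, where $\kappa=\int x^{-1}dF_0$. The implicit function theorem applies again. The solution is admissible for small $q$, and the last expectation in (2.3) is $O(q^2)<q$. ∎

### 4.2. Proof of Theorem 2.3

We construct $A_*$ by an iteration whose nonlinearity has zero mean divergence, in the manner of orthogonal approximate message passing [17, 23]. Starting such an iteration at its fixed point and using it to analyse an estimator follows [3, 8, 21]. Gaussian conditioning is not available for our iteration; for a related one, Gaussian behaviour is conjectured in [11]. We obtain it from Lemma 2.1.

#### 4.2.1. The iteration

Choose $g\in C_c^\infty(0,\infty)$ equal to $1/(m_\theta+\theta)$ near the convex hull of the support of $F_s$. We run two iterations together, indexed by $i=0,1$, with

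$$\begin{aligned}
U_0(R)&=(\Sigma_n+w_0)^{-1}R,&A_0(R)&=\Sigma_n,&(\gamma_0,s_0)&=(w_0,w_0),\\
U_1(R)&=g(RR^T)R,&A_1(R)&=h(RR^T),&(\gamma_1,s_1)&=(\gamma,s).
\end{aligned}$$

By Lemma 5.3, these maps have bounded first and second derivatives in $R$. At $R=Y+\sqrt{s_i}\,G$, the map $U_i$ and its symmetric Jacobian $U_i'$ satisfy

$$\gamma_i\lim\tau(U_i')=q,\qquad\gamma_i^2\lim\|U_i\|_2^2=qs_i,\qquad\gamma_i^2\lim\tau(U_i'^2)<q.\tag{4.1}$$

For $i=0$ this follows from the definition of $w_0$. For $i=1$, a singular value $r=\sqrt m+\theta/\sqrt m$ is mapped to $u=1/\sqrt m$. For two such pairs,

$$\frac ur=\frac1{m+\theta},\qquad\frac{u\pm u'}{r\pm r'}=\frac1{\theta\pm\sqrt{mm'}}.$$

By Lemma 5.3, the LSD of $U_1'$ is therefore the law of $1/(T+\theta)$, and (4.1) follows from (2.3).

Put $f_i(R)=R-\gamma_iU_i(R)/q$. Gaussian integration by parts and (4.1) give, at the same $R$,

$$\tau(f_i')\to0,\qquad\sigma^2\|f_i(R)-Y\|_2^2\to s_i,\qquad\sigma^2\lim\tau(f_i'^2)\le\rho<1.\tag{4.2}$$

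For example, the middle limit is $\sigma^2(s_i-2s_i+s_i/q)=s_i$.

With independent standard Gaussian matrices $G_0,G_1$, define

$$Z_i^0=\sqrt{s_i}\,G_i,\qquad R_i^t=Y+Z_i^t,\qquad E_i^t=f_i(R_i^t)-Y,\qquad Z_i^{t+1}=\Xi E_i^t.$$

We abbreviate $\alpha=(i,t)$ and $\alpha^-=(i,t-1)$.

For fixed $O$ and $\xi$, each iterate is an odd Lipschitz function of the Gaussian matrices, with a constant independent of $n$, $O$ and $\xi$. By Lemma 5.2, its operator norm and $\sqrt n$ times each of its entries have bounded moments, uniformly in $\xi$.

Write $J^t=f_i'(R_i^t)$, omit $i$, and let $\mathbf e$ be the matrix unit at $e$. The chain rule gives

$$\partial_{\xi_e}Z^t=\sum_{l=1}^tE_e^{l-1}\;\Xi J^{t-1}\cdots\Xi J^{l}\,\mathbf e,\tag{4.3}$$

where the operator product is the identity for $l=t$. Thus the derivative of $Z^t$ in $\xi$, as a map between Euclidean spaces, has norm at most $C\max_{l,e}|E_e^{l-1}|\prec n^{-1/2}$. Its derivative in $\omega$ has norm $\prec1$. It follows that $J^t$, $A_i(R_i^t)$, and the Jacobians of polynomial matrix expressions in the iterates are regular.

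#### 4.2.2. The iterates are asymptotically Gaussian

**Lemma 4.1.** For each $t$, the normalized traces of words in $\Sigma_n$, $Y$, the matrices $Z^\alpha$ up to time $t$, and their transposes have the same limits as when $(Z^\alpha)$ is replaced by a centered Gaussian family $(W^\alpha)$ independent of $(\Sigma_n,Y)$. Its covariance has the form $\mathbb EW_e^\alpha W_f^\beta=n^{-1}\Gamma_{\alpha\beta}\mathbf 1\{e=f\}$, with $\Gamma_{\alpha\alpha}=s_i$.

The limits for the Gaussian family exist by asymptotic freeness [19]. By polynomial approximation, the lemma extends to expressions involving $g$, $h$ and $(\Sigma_n+w_0)^{-1}$.

*Proof.* The claim is trivial at time zero. Assume it up to time $t$. By (4.2), $\mathbb E\tau(J^l)\to0$ for $l\le t$. For indices with times in $\{1,\dots,t+1\}$, put

$$\Gamma_{\alpha\beta}=\sigma^2\lim\langle E^{\alpha^-},E^{\beta^-}\rangle.$$

This matrix is positive semidefinite, and it has the required diagonal by (4.2). Take the corresponding $W^\alpha$ independent of everything else. The matrices at time zero are left unchanged.

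Let $\Phi(u)$ be the normalized trace of a word evaluated at $\sin u\,Z^\alpha+\cos u\,W^\alpha$. Let $F^\alpha$ be its gradient in the $\alpha$th argument. Let $B^{\alpha\beta}$ be the Jacobian of $F^\alpha$ in the $\beta$th argument, and put $c_{\alpha\beta}=\mathbb E\tau(B^{\alpha\beta})$. The variables $\|B^{\alpha\beta}\|$ and $\sqrt nF_e^\alpha$ have bounded moments uniformly in $\xi$; for the latter, use oddness and Lemma 5.1.

Insert (4.3) into the chain rule, and split every Jacobian into its expected normalized trace and its centered part. A term containing a factor $\mathbb E\tau(J^l)$ is $o(n^{-1/2})$. Every other term containing a centered Jacobian is $\prec n^{-1}$ by Lemma 2.1. Therefore, in $L^2$ and uniformly in $e$,

$$\partial_{\xi_e}E_e^{\alpha^-}=o(n^{-1/2}),\qquad\partial_{\xi_e}F_e^\alpha=\sin u\sum_\beta c_{\alpha\beta}E_e^{\beta^-}+o(n^{-1/2}).\tag{4.4}$$

The law of $\xi_e$ dominates $1/\log n$ times the uniform law on $\mathcal I$. Hence the $\prec$ bounds persist when $\xi_e$ is given that uniform law, and so does (4.4). We may therefore integrate (4.4) from $0$ to $\xi_e$. With a bar denoting evaluation at $\xi_e=0$, we obtain in $L^2$

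$$E_e^{\alpha^-}=\bar E_e^{\alpha^-}+o(n^{-1/2}),\qquad F_e^\alpha=\bar F_e^\alpha+\xi_e\sin u\sum_\beta c_{\alpha\beta}\bar E_e^{\beta^-}+o(n^{-1/2}).$$

The barred variables are independent of $\xi_e$. Summing $p^{-1}\mathbb E[\xi_eE_e^{\alpha^-}F_e^\alpha]$ over $e$ gives

$$\mathbb E\langle Z^\alpha,F^\alpha\rangle=\sin u\sum_\beta c_{\alpha\beta}\Gamma_{\alpha\beta}+o(1).$$

Gaussian integration by parts gives $\mathbb E\langle W^\alpha,F^\alpha\rangle=\cos u\sum_\beta c_{\alpha\beta}\Gamma_{\alpha\beta}$. Thus

$$\frac d{du}\mathbb E\Phi(u)=\sum_\alpha\mathbb E\langle\cos u\,Z^\alpha-\sin u\,W^\alpha,F^\alpha\rangle\to0$$

boundedly, so the expectations at the two endpoints have the same limit. Finally, $\Phi$ concentrates by the case $k=1$ of Lemma 2.1. ∎

#### 4.2.3. Completion of the proof

Let $W,W'$ be Gaussian matrices with entry variance $s_i/n$ and entrywise correlation $r\in[-1,1]$. The Hermite expansion and the inequality $1-r^k\le k(1-r)$ give

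$$\mathbb E\|f_i(Y+W)-f_i(Y+W')\|_2^2\le2s_i(1-r)\,\mathbb E\tau(f_i'^2).$$

By Lemma 4.1, the formula for $\Gamma$ and (4.2), it follows that $\lim_n\|Z_i^{t+1}-Z_i^t\|_2^2\le2s_i\rho^t$. The entry bounds also give $\mathbb E\|(\Xi-\Xi_0)E_i^t\|_2^2\le C_t/\log n$.

Fix $i,t$ and write $Z=Z_i^t$, $U=U_i(R_i^t)$ and $A=A_i(R_i^t)$. The matrix

$$Z-\Xi_0E_i^t=\pi^{-1}\mathcal D(Z-\gamma_iU)+(\gamma_i/q)(1-\mathcal D)U$$

thus has $\|\cdot\|_2$-norm at most $C\rho^{t/2}+o_P(1)$. Its two summands have disjoint supports, so each obeys the same bound. Since $(A+\gamma_i)U\simeq R_i^t$, we have $Y-AU\simeq\gamma_iU-Z$. The identity

$$V(A)-U=\mathcal K_A\mathcal D(Y-AU)+(\mathcal K_AA-1)(1-\mathcal D)U$$

now yields

$$\|V(A)-U\|_2\le C\rho^{t/2}+o_P(1),\tag{4.5}$$

with $C$ independent of $t$.

Take $i=1$. By Lemma 4.1, $A$ satisfies (2.4) and $UU^T\simeq(A+w)^{-1}$. By Lemma 2.2 and the first equation in (2.3), also $\bar K(A)\simeq(A+w)^{-1}$. Therefore $\|\nabla\ell(A)\|_1\le C\rho^{t/2}+o_P(1)$.

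Let $t=t_n\to\infty$ sufficiently slowly, and denote the resulting matrices by $A_*,U_*$. Then (2.4) holds, $\|\nabla\ell(A_*)\|_1\to0$, and $V(A_*)\simeq U_*$ with $\|U_*\|\le C$.

The quadratic part of $\ell(A_*)$ is $\langle A_*V(A_*),V(A_*)\rangle\to\mathbb E(1-w/m)=\pi$. The quadratic part of $\ell(\Sigma_n)$ also tends to $\pi$, by the law of large numbers. Lemma 2.2 gives the determinant parts, and (2.5) follows. ∎

By (2.1) and $V(A_*)\simeq U_*$, any $A\simeq A_*$ with $cI\preceq A\preceq CI$ satisfies

$$V(A)\simeq V(A_*),\qquad\bar K(A)\simeq\bar K(A_*),\qquad\ell(A)-\ell(A_*)\to0.\tag{4.6}$$

Such an $A$ therefore shares all conclusions of Theorem 2.3.

### 4.3. Proof of Theorem 2.1

We show that $A_*$ may be taken in $\mathcal C$ and that, uniformly in $A\in\mathcal C$,

$$c\|A-A_*\|_2^2-o_P(1)\le\langle\nabla\ell(A),A-A_*\rangle\le C\|A-A_*\|_2^2+o_P(1).\tag{4.7}$$

At a stationary point the middle term is nonpositive. All stationary points are then uniformly $o_P(1)$ from $A_*$, and the theorem follows from Theorem 2.3.

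Below we work on events of probability tending to one. The constants $c,C$ do not depend on the small parameter, which is $y$ in Case I and $q$ in Case II, or on the small number $\delta$ introduced next.

#### 4.3.1. Reduction to a reference point

Call a matrix sequence *$\delta$-small* if it equals $B'+B''$ with $\|B'\|\le\delta$ and $B''\simeq0$. For expressions in finitely many iterates, this says that the limiting singular value distribution is supported in $[0,\delta]$. It can therefore be checked in the Gaussian model of Lemma 4.1. Put $S=YY^T$ and

$$(A_\circ,V_\circ)=\begin{cases}(\Sigma_n,V(\Sigma_n))&\text{in Case I},\\(S,S^{-1}Y)&\text{in Case II}.\end{cases}$$

Then $cI\preceq A_\circ\preceq CI$ and $\|V_\circ\|\le C$, by Lemmas 5.2 and 5.4.

We claim that for each $\delta>0$, both $A_*-A_\circ$ and $V(A_*)-V_\circ$ are $\delta$-small once the small parameter is small enough. In Case II this follows directly from the Gaussian model, since $w,\gamma,s=O(q)$.

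In Case I, choose $h$ with values in $[a,b]$. In the Gaussian model, $\|RR^T-\Sigma_n-s\|\le C\sqrt y$. By Lemma 2.3, for $R=R_1^t$ both

$$h(RR^T)-\Sigma_n\qquad\text{and}\qquad g(RR^T)-(\Sigma_n+w_0)^{-1}$$

are therefore $C\sqrt y$-small. By (2.1) and (4.5), for large fixed $t$,

$$\|U_1(R_1^t)-U_0(R_0^t)\|_2\le C\sqrt y+o_P(1).$$

The same bound holds for $R_1^t-R_0^t$, because $R_i^t\simeq(A_i+\gamma_i)U_i$. This difference is asymptotically a Gaussian matrix, so it is in fact $C\sqrt y$-small. Hence $U_1(R_1^t)-U_0(R_0^t)$ is $C\sqrt y$-small. Applying (4.5) for both values of $i$, with $t_n\to\infty$ slowly, proves the claim.

By (4.6), we may truncate the eigenvalues of $A_*-A_\circ$ and assume $\|A_*-A_\circ\|\le\delta$. In Case I this places $A_*$ in $\mathcal C$ for small $\delta$. In Case II take $r_0=2\delta$. By Lemma 5.4, $\|S_n-S\|\le\delta$ for small $q$, so again $A_*\in\mathcal C$.

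For $A\in\mathcal C$, put $\Delta=A-A_*$ and $K_j=K_j(A)$, and let $v_j^*$ be the columns of $V(A_*)$. By (2.1), the columns of $V(A)$ are $v_j^*-K_j\Delta v_j^*$, and $K_j\Delta K_j=K_j-K_jA_*K_j$. Consequently

$$\langle\nabla\ell(A)-\nabla\ell(A_*),\Delta\rangle=\frac1p\sum_jv_j^{*T}\Delta(K_j+K_jA_*K_j)\Delta v_j^*-\frac1{np}\sum_j\operatorname{tr}\{K_j(A_*)\Delta K_j\Delta\}.$$

Let $v_j$ be the columns of $V_\circ$ and put $K_j^\circ=K_j(A_\circ)$. For $A'\succ0$, put $K_j'=K_j(A')$ and

$$N_j=K_j'+K_j'A_\circ K_j',\qquad Q(\Delta)=\sum_jv_j^T\Delta N_j\Delta v_j,$$

$$\mathcal G_{A'}(\Delta)=Q(\Delta)-\frac1n\sum_j\operatorname{tr}(K_j^\circ\Delta K_j'\Delta).$$

The claim, (2.1) and $\|\nabla\ell(A_*)\|_1\to0$ show that, uniformly over $A\in\mathcal C$ and $\|A-A'\|\le3\delta$,

$$\big|\langle\nabla\ell(A),\Delta\rangle-p^{-1}\mathcal G_{A'}(\Delta)\big|\le C\delta\|\Delta\|_2^2+o_P(1).\tag{4.8}$$

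Since $Q(\Delta)\le C|\Delta|^2$, this gives the upper bound in (4.7). For the lower bound it suffices to find, for every $A\in\mathcal C$, such an $A'$ with $\mathcal G_{A'}(\Delta)\ge c|\Delta|^2$. We choose $\delta$ first and the small parameter afterwards.

#### 4.3.2. Case I: a bound for fixed $A'$

Condition on $\Sigma_n$ and the missingness pattern. By Hoeffding's inequality we may assume $n^{-1}\sum_jd_{ij}d_{kj}\ge\pi^2/2$ for all $i,k$. The $v_j$ are independent with laws $N(0,K_j^\circ/n)$. For fixed $A'$ with spectrum in $[a/2,2b]$,

$$\mathbb E\mathcal G_{A'}(\Delta)=\frac1n\sum_j\operatorname{tr}(K_j^\circ\Delta K_j'\Sigma_nK_j'\Delta)\ge\frac cn\sum_j|D_j\Delta D_j|^2\ge c'|\Delta|^2.\tag{4.9}$$

The quadratic form $Q-\mathbb EQ$ is represented by the $p^2\times p^2$ matrix

$$\mathcal S=\sum_j(v_jv_j^T-K_j^\circ/n)\otimes N_j.$$

We bound it by a comparison of Wick expansions, as in [10]. In $\mathbb E\operatorname{tr}\mathcal S^{2k}$, each trace of a product of the $N_j$ has modulus at most $pC^{2k}$. The other tensor factor gives a sum over pairings that respect the indices $j$ and never pair the two vectors of one centered factor. Each pairing contributes $n^{-2k}$ times a product of traces of products of the $K_j^\circ$. Its modulus is at most $C^{2k}$ times its positive value when all $K_j^\circ=I$. Thus

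$$\mathbb E\operatorname{tr}\mathcal S^{2k}\le pC^{2k}\,\mathbb E\operatorname{tr}(XX^T-I)^{2k}.$$

Taking $k=\lceil\log n\rceil$ and using Lemma 5.4 gives $\mathbb E\|\mathcal S\|\le C\sqrt y$.

For $1\le r\le p$, let

$$\Theta_r=\sup\Big\{\sqrt{\mathbb EQ(\Delta)}-\sqrt{Q(\Delta)}:\ \Delta=\Delta^T,\ |\Delta|=1,\ \|\Delta\|\le\frac b{\delta\sqrt r}\Big\}.$$

Then $\mathbb E\Theta_r\le\mathbb E\|\mathcal S\|^{1/2}\le Cy^{1/4}$. As a function of the underlying $N(0,1)$ variables, $\Theta_r$ is Lipschitz with constant $C/(\delta\sqrt{rn})$. Gaussian concentration gives

$$\mathrm P(\Theta_r>Cy^{1/4}+\delta)\le e^{-c\delta^4rn}.\tag{4.10}$$

#### 4.3.3. Case I: union bound

The symmetric matrices of rank at most $r$ and norm at most $b$ have a $\delta$-net $\mathcal N_r$ in operator norm of cardinality at most $(C/\delta)^{2pr}$. To see this, write such a matrix as $B_1B_2^T$ with $p\times r$ factors of norm at most $\sqrt b$, and use the volume bound for each factor.

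Apply (4.10) to every $r$ and every $A'\in\Sigma_n+\mathcal N_r$ with spectrum in $[a/2,2b]$. For small $y$, the total failure probability is at most

$$\sum_{r\ge1}\exp\{2pr\log(C/\delta)-c\delta^4rn\}\to0.$$

Now take any $A\in\mathcal C$ with $\Delta\neq0$. Let $r$ be the number of eigenvalues of $\Delta$ of modulus greater than $\delta$, or $r=1$ if there are none. Then $\|\Delta\|/|\Delta|\le b/(\delta\sqrt r)$, and some $A'\in\Sigma_n+\mathcal N_r$ satisfies $\|A-A'\|\le3\delta$. By (4.9),

$$\mathcal G_{A'}(\Delta)\ge\{c'-C(y^{1/4}+\delta)\}|\Delta|^2.$$

This proves (4.7) in Case I.

#### 4.3.4. Case II

Take $A'=S$, so that $N_j=2K_j(S)$. Put $\Omega=S^{-1}$ and $y'=(1+y)/2$, and define the operator

$$\mathcal BE=\Omega E\,Y^T\Omega Y+\Omega YE^T\Omega Y-y'\Omega E.$$

In this definition we may replace $\Omega$ by $\phi(S)$, where $\phi\in C_c^\infty(0,\infty)$ equals $1/x$ on a fixed interval containing the spectrum of $S$ with probability tending to one. Then $\mathcal B$ is bounded, regular and independent of the missingness pattern. Also

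$$\tau(\mathcal B)=(y-y')\,p^{-1}\operatorname{tr}\Omega+o_P(1),$$

so $\mathbb E\tau(\mathcal B)\le-c$. By Lemma 2.1, all entries of $\mathcal B-\mathbb E\tau(\mathcal B)$ are $\prec n^{-1/2}$. For small $q$, Lemma 5.5 therefore gives $\langle E,\mathcal BE\rangle\le0$ for every $E$ supported on the missing entries.

Put $\tilde Y=\Omega^{1/2}Y$, $\tilde E=\Omega^{1/2}E$ and $\tilde\Delta=\Omega^{1/2}\Delta\Omega^{1/2}$. Then $\tilde Y\tilde Y^T=I$, and the last inequality reads

$$\big|\tfrac12(\tilde E\tilde Y^T+\tilde Y\tilde E^T)\big|^2\le\tfrac12y'|\tilde E|^2.$$

Since $\tilde\Delta$ is symmetric, it follows that

$$|\tilde\Delta\tilde Y-\tilde E|^2\ge|\tilde\Delta|^2-\sqrt{2y'}\,|\tilde\Delta||\tilde E|+|\tilde E|^2\ge(1-y'/2)|\tilde\Delta|^2.$$

By the Schur complement formula, $x^TK_j(S)x$ is the minimum of $(x-z)^T\Omega(x-z)$ over $z$ supported outside $O_j$. Hence

$$Q(\Delta)=2\min_E|\tilde\Delta\tilde Y-\tilde E|^2\ge(2-y')|\tilde\Delta|^2.$$

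The same formula gives $K_j(S)\preceq\Omega$, so $\operatorname{tr}\{K_j(S)\Delta K_j(S)\Delta\}\le|\tilde\Delta|^2$. Therefore $\mathcal G_S(\Delta)\ge(1-y')|\tilde\Delta|^2\ge c|\Delta|^2$. ∎

### 4.4. Proof of Theorem 2.2

Keep the notation $\Delta=A-A_*$. Apply (4.7) at $A_*+u\Delta$, divide by $u$, and integrate over $u\in[\varepsilon,1]$. On $[0,\varepsilon]$ use $\sup_{\mathcal C}\|\nabla\ell\|_1\le C$. Letting $\varepsilon\downarrow0$ after $n\to\infty$ gives, uniformly on $\mathcal C$,

$$c\|\Delta\|_2^2-o_P(1)\le\ell(A)-\ell(A_*)\le C\|\Delta\|_2^2+o_P(1).\tag{4.11}$$

Let $A^+$ be the EM update of $A$, and put $\Psi(B)=p^{-1}\{\log\det B+\operatorname{tr}B^{-1}M(A)\}$. The EM inequality [7] gives $\ell(A^+)-\ell(A)\le\Psi(B)-\Psi(A)$ for every $B\in\mathcal C$. Take $B=A-\eta\Delta$ with $0<\eta<1$. We use the concavity of $\log\det$ together with

$$B^{-1}=A^{-1}+\eta A^{-1}\Delta A^{-1}+\eta^2A^{-1}\Delta B^{-1}\Delta A^{-1},$$

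$$A^{-1}M(A)A^{-1}\preceq a^{-1}I+V(A)V(A)^T.$$

These give

$$\ell(A^+)-\ell(A)\le-\eta\langle\nabla\ell(A),\Delta\rangle+C\eta^2\big(\|\Delta\|_2^2+\|\Delta V(A)\|_2^2\big).$$

By (2.1), $\|\Delta V(A)\|_2\le C\|\Delta V(A_*)\|_2\le C\|\Delta\|_2+o_P(1)$. For a small constant $\eta$, (4.7) and (4.11) then yield

$$\ell(A^+)-\ell(A_*)\le(1-c)\{\ell(A)-\ell(A_*)\}+o_P(1).$$

The error is uniform in $A$, so we may iterate. The theorem follows from (4.11) and $\hat\Sigma\simeq A_*$. ∎

### 4.5. Proofs of Theorems 3.1 and 3.2

*Proof of Theorem 3.1.* The limit follows from (2.5) and (4.6).

Let $\Sigma_n=I$. Then $R$ has independent entries of variance $(1+s)/n$, and Gaussian integration by parts gives

$$(1+s)\lim\tau(U_1')=\lim\langle R,U_1\rangle=1+\theta\,\mathbb Em^{-1}.$$

By (4.1) and $\mathbb Em^{-1}=q/w$, this simplifies to $\gamma=q/\pi=w_0$. Write $w=w_0/(1+\eta)$, where $\eta=O(y)$. Then

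$$1+s=\frac{1+q\eta}\pi,\qquad\vartheta:=\frac\theta{1+s}=q\eta-q(1+q)\eta^2+O(y^3),$$

and $m=(1+s)m_\vartheta(x)$, where $x$ has the standard M-P law. We use

$$m_\vartheta(x)=x-2\vartheta-\frac{\vartheta^2}x+O(y^3),\qquad\mathbb Ex^{-1}=\frac1{1-y},\qquad-\mathbb E\log x=\frac y2+\frac{y^2}6+O(y^3).$$

The first equation in (2.3) becomes $(1+\eta)(1+q\eta)=1+y+2q\eta+O(y^2)$. Hence $\eta=y/\pi+O(y^2)$. Substitution in (2.5) gives

$$\begin{aligned}
\mathcal L&=-\log(1+q\eta)-q\log(1+\eta)-\mathbb E\log x+\frac{2\vartheta}{1-y}+3\vartheta^2+O(y^3)\\
&=\frac y2+\frac{y^2}6+2q\eta y-\frac32\pi q\eta^2+O(y^3)\\
&=\frac y2+\Big(\frac16+\frac q{2\pi}\Big)y^2+O(y^3).\qquad∎
\end{aligned}$$

*Proof of Theorem 3.2.* Given $\Sigma_n=(\sigma_{ik})$, an off-diagonal entry of $\tilde\Sigma$ has variance $n^{-1}\{(\sigma_{ii}\sigma_{kk}+2\sigma_{ik}^2)/\pi^2-\sigma_{ik}^2\}$. Summing gives the first limit, since the diagonal is negligible.

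By (2.4) and boundedness, $\mathcal R=\lim\|h(RR^T)-\Sigma_n\|_2^2$. On the support of $F_s$ we have $h(x)=x-s+O(y)$. Also $\|RR^T-\Sigma_n-s\|_2^2\to y(\bar\lambda+s)^2$ and $s=w_0+O(y)$. This gives the expansion of $\mathcal R$. Jensen's inequality gives $q\ge w_0/(\bar\lambda+w_0)$, that is, $\bar\lambda+w_0\le\bar\lambda/\pi$, with equality only for a point mass.

For $\Sigma_n=I$, the identity $s-w-2\theta=\theta^2/w$ gives $m-w-1=(1+s)(x-1)+O(y^2)$, in the notation of the previous proof. Hence $\mathcal R=(1+s)^2y+O(y^{5/2})$, and $1+s=\pi^{-1}(1+qy/\pi)+O(y^2)$. ∎

## 5. Some auxiliary lemmas

**Lemma 5.1 (Poincaré inequalities).** For a smooth function $F(\omega,\xi)$ and $k\ge2$,

$$\|F-\mathbb E[F\mid\xi]\|_{L^k}\le C_kn^{-1/2}\big\||\nabla_\omega F|\big\|_{L^k},$$

$$\|F-\mathbb EF\|_{L^k}\le C_k\big\|n^{-1/2}|\nabla_\omega F|+(\log n)|\nabla_\xi F|\big\|_{L^k}.$$

The first inequality also holds for each fixed $\xi$.

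For $k=2$ these are the tensorized Poincaré inequalities of the Gaussian law, of $SO(p)$ [9], and of the uniform variables $\zeta_e$. Higher moments follow by applying them to powers of the centered function and using Hölder's inequality.

**Lemma 5.2 (Odd Lipschitz maps).** Let $Z\in\mathbb R^{p\times n}$, $p\le n$, be an odd function of independent standard Gaussian matrices that is $L$-Lipschitz for the Euclidean norms. Then $\|Z_e\|_{L^k}\le C_kLn^{-1/2}$ and $\mathrm P(\|Z\|>CL(1+x))\le e^{-n(1+x^2)}$ for $x\ge0$.

*Proof.* For unit vectors $u,v$, the variable $u^TZv$ is centered. Gaussian concentration makes it sub-Gaussian with variance parameter $L^2/n$. Take a union bound over $1/4$-nets of the two spheres. ∎

**Lemma 5.3 (Spectral functions).** Let $u\in C_c^\infty(\mathbb R)$ be odd, and let $U(R)$ apply $u$ to the singular values $r_1,\dots,r_p$ of $R$. The first two derivatives of $U$ are bounded for the Euclidean norms, uniformly in the dimensions. The same holds for $R\mapsto h(RR^T)$ and $R\mapsto h(R^TR)$ when $h$ is smooth and constant outside a compact set. The Jacobian of $U$ is symmetric, with eigenvalues

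$$u'(r_i),\qquad\frac{u(r_i)\pm u(r_k)}{r_i\pm r_k}\ \ (i<k),\qquad\frac{u(r_i)}{r_i}\ \ (\text{multiplicity }n-p).$$

The derivative bounds follow from the Fourier representation and Duhamel's formula, applied to the symmetric dilation of $R$. The eigenvalues follow from the formula for the differential of a singular value function [5].

**Lemma 5.4 (Norm bounds).** For $p\le n$ and $k\le p$, we have $(\mathbb E\|XX^T-I\|^{k})^{1/k}\le C\sqrt{p/n}$. The extreme singular values of $X$ tend to $1\pm\sqrt y$. Moreover $\|(1-\mathcal D)Y\|\le2\sqrt{\lambda_+q}+o_P(1)$.

*Proof.* The first two statements are classical bounds for Gaussian matrices. Given $\Sigma_n$ and $\mathcal D$, the covariance of $(1-\mathcal D)Y$ is dominated by that of $\sqrt{\lambda_+}(1-\mathcal D)X$. Jensen's inequality orders their expected norms, and both norms concentrate. Finally, $\|(1-\mathcal D)X\|\to\sqrt q(1+\sqrt y)$ by [24]. ∎

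**Lemma 5.5 (Random paving; Bourgain and Tzafriri, see [22, Section 3]).** For each $\varepsilon>0$ there is $q_\varepsilon>0$ such that the following holds for large $N$. Let $B$ be an $N\times N$ matrix with $\|B\|\le1$ and entries at most $(\log N)^{-3}$ in modulus. Let $P$ retain coordinates independently with probability $q\le q_\varepsilon$. Then $(\mathbb E\|PBP\|^k)^{1/k}\le\varepsilon$ for $k=2\lceil\log N\rceil$. In particular, $\|PBP\|\le2\varepsilon$ with probability tending to one.
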